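\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,booktabs,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}[1]{\mathbb{Z}/2^{#1}}
\newcommand{\RP}[1]{\mathbb{R}P^{#1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sq}{Sq}
\DeclareMathOperator{\pr}{pr}

\title{Homotopy Classification of Once-Suspended $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
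We determine the homotopy type of the suspension $\Sigma M$ of every closed connected $4$-manifold $M$, orientable or not, with no condition on the torsion in its homology. We give an explicit cell model, and we show that the homology, the position of the second Wu class and a family of mod $2$ pairings refining the Postnikov squares form a complete set of invariants. For orientable manifolds we determine exactly which invariants occur. The double suspension is always a wedge of complexes with at most four cells, whereas $\Sigma M$ can have arbitrarily large indecomposable summands.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A wedge decomposition of a suspended manifold reduces many computations to the summands. So and Theriault \cite{ST} found such a decomposition for closed orientable $4$-manifolds with no $2$-torsion in homology, and applied it to gauge groups and current groups. There are now similar results in dimensions five and six \cite{ACS,CS,LZ}, usually with restrictions on the torsion or after further suspensions.

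For $4$-manifolds with $2$-torsion, the strongest result we know of is due to Li \cite{Li}. For smooth orientable $M$ he lists the possible decompositions of $\Sigma^2M$, leaving out the non-spin manifolds on which a certain secondary operation acts non-trivially. He also states that these decompositions desuspend to $\Sigma M$ when the Postnikov squares of $M$ vanish.

In this paper we classify the single suspensions $\Sigma M$ without any of these hypotheses. The main idea is to compare $\Sigma M$ with a wedge of suspended infinite lens spaces. This comparison controls all the unstable terms in the attaching maps.

We first fix notation. Homology is integral unless coefficients are shown, and a bar denotes reduction mod $2$. We write $\beta_r$ for the Bockstein homomorphism of
\[0\to\z{}\to\z{r+1}\to\z{r}\to0,\]
in homology or cohomology. Its image consists of the reductions of the integral classes killed by $2^r$. For a finite abelian group $T$, let $P^n(T)$ be the Moore space with $H_{n-1}\cong T$. Thus $P^n(k)=S^{n-1}\cup_ke^n$, with bottom cell $i_{n-1}$. The Hopf map and its suspensions are denoted by $\eta$. We shall use the Chang complexes
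\begin{align*}
C^{n+2}_\eta&=S^n\cup_\eta e^{n+2},& C^{n+2,1}&=(S^n\vee S^{n+1})\cup_{(\eta,2)}e^{n+2},\\
C^{n+2}_s&=P^{n+1}(2^s)\cup_{i_n\eta}e^{n+2},& C^{n+2,1}_s&=(P^{n+1}(2^s)\vee S^{n+1})\cup_{(i_n\eta,2)}e^{n+2},
\end{align*}
and the complexes
\begin{gather*}
D_r=\big(P^3(2^r)\vee P^4(2^r)\big)\cup_{(i_2\eta^2,\,i_3\eta)}e^5,\\
R_1=\Sigma\RP{4},\qquad R_t=\big(P^3(2^t)\vee S^4\big)\cup_{(\theta_t,2)}e^5\quad(t\geq2).
\end{gather*}
Here $\theta_t$ is a class, fixed in Section \ref{sec:methods}, which pinches to $\eta\in\pi_4(S^3)$.

Let $M$ be a closed connected topological $4$-manifold, with mod $2$ fundamental class $[M]$. Its homology has the form shown in Table \ref{tab:M}, where $T$ and $T'$ are finite. If $M$ is orientable, then $l=m$ and $T'\cong T$.
\begin{table}[H]
\centering
\begin{tabular}{lcccc}
\toprule
$i$&$1$&$2$&$3$&$4$\\
\midrule
orientable&$\Z^m\oplus T$&$\Z^d\oplus T'$&$\Z^l$&$\Z$\\
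non-orientable&$\Z^m\oplus T$&$\Z^d\oplus T'$&$\Z^l\oplus\z{}$&$0$\\
\bottomrule
\end{tabular}
\caption{$H_i(M)$}\label{tab:M}
\end{table}

Define $v\in H_2(M;\z{})$ by $\la c,v\ra=\la c^2,[M]\ra$ for $c\in H^2(M;\z{})$. It is dual to the Wu class $w_2+w_1^2$. We say that $M$ has
\begin{itemize}
\item \emph{type} I if $v$ lifts to an integral class, but not to a torsion class;
\item \emph{type} II if $v=0$;
\item \emph{type} III$(s)$ if $v\neq0$ lifts to a torsion class, and $s$ is least such that $v\in\im\beta_s$;
\item \emph{type} IV$(t)$ if $v$ has no integral lift, and $t$ is least such that $\la\beta_tx,v\ra\neq0$ for some $x\in H^1(M;\z{t})$.
\end{itemize}
For orientable manifolds type IV does not occur, and types I, II, III are the odd, spin and even non-spin manifolds, as in \cite{KMT}.

Put $U=H_3(M;\z{})$. Let $U_r\subseteq U$ and $V_r\subseteq H^1(M;\z{})$ consist of the reductions of classes with coefficients in $\z{r}$, where $1\le r\le\infty$ and $\z{\infty}$ means $\Z$. For finite $r$ put $W_r=V_r/V_{r+1}$; its dimension is the number of summands $\z{r}$ of $T$. There are three distinguished elements.
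\begin{itemize}
\item If $M$ is non-orientable, $w\in U_\infty$ is the reduction of the element of order two in $H_3(M)$.
\item In type III$(s)$, $\zeta\in U_s/U_{s+1}$ is the coset of $\bar z$, for any $z\in H_3(M;\z{s})$ with $\beta_sz=v$.
\item In type IV$(t)$, $\mu\colon W_t\to\z{}$ is the functional $\bar x\mapsto\la\beta_tx,v\ra$.
\end{itemize}
Put $\Lambda_r=U_{r+1}$, with one exception: if $M$ has type III$(s)$, and $M$ is orientable or $s\geq2$, put $\Lambda_s=U_{s+1}\cup\zeta$. The \emph{Postnikov pairings} of $M$ are
\begin{equation}\label{eq:pairing}
\p_r\colon W_r\times\Lambda_r\to\z{},\qquad \p_r(\bar x,z)=\la\bar x\smile\beta_rx,z\ra,
\end{equation}
where $x\in H^1(M;\z{r})$. All of these are well defined by Lemma \ref{lem:welldef}. The restriction of $\p_r$ to $U_{r+1}$ is equivalent to the Postnikov square. Its values on $\zeta$ are a further, secondary invariant.

Choose bases of the spaces $W_r$ and list their elements as $x_1,\dots,x_n$, with $x_i\in W_{r_i}$. Choose a basis $z_1,\dots,z_b$ of $U$, with an additional member $z_0=w$ if $M$ is non-orientable, such that each $U_r$ is spanned by basis elements. Let $s_j\le\infty$ be largest such that $z_j\in U_{s_j}$. We call these bases \emph{adapted} if $z_1\in\zeta$ in type III, and if in type IV$(t)$ we have $r_1=t$ and $x_1$ is the only basis element of $W_t$ on which $\mu$ is non-zero. The \emph{matrix} of $M$ in adapted bases is
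\[
\varepsilon_{ij}=\begin{cases}\p_{r_i}(x_i,z_j)&\text{if }z_j\in\Lambda_{r_i},\\0&\text{otherwise,}\end{cases}\qquad 1\le i\le n,\quad 1\le j\le b.
\]
Write $P_i=P^3(2^{r_i})$, with bottom cell $a_i$, and let $\lambda_i=2^{r_i}(a_i\eta)$ be the element of order two in $\pi_3(P_i)$. Let $\iota_j$ be the inclusion of a sphere $S^3_j$. Define
\begin{equation}\label{eq:N}
N=\Big(\bigvee_{i=1}^nP_i\vee\bigvee_{s_j<\infty}S^3_j\Big)\cup e^4_1\cup\dots\cup e^4_b,
\end{equation}
where $e^4_j$ is attached by $2^{s_j}\iota_j+\sum_i\varepsilon_{ij}\lambda_i$. The first term is omitted if $s_j=\infty$.

\begin{theorem}\label{thm:model}
Let $M$ be a closed connected $4$-manifold. For any adapted bases there is a homotopy equivalence
\[
\Sigma M\simeq\bigvee_mS^2\vee\bigvee_{d'}S^3\vee P^3(T_\odd)\vee P^4(T'_\odd)\vee X,
\]
where $d'=d-1$ in type $\mathrm{I}$, $d'=d$ otherwise, and $X$ is given by Table \ref{tab:X}.
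\end{theorem}

\begin{table}[H]
\centering
\begin{tabular}{lll}
\toprule
type&orientable&non-orientable\\
\midrule
I&$N\vee C^5_\eta$&$N\vee C^{5,1}$\\
II&$N\vee S^5$&$N\vee P^5(2)$\\
III$(s)$&$N\cup_{\iota_1\eta}e^5$&$(N\vee S^4)\cup_{(\iota_1\eta,2)}e^5$\\
IV$(t)$&does not occur&$N\cup_{P_1}R_t$\\
\bottomrule
\end{tabular}
\caption{The complex $X$}\label{tab:X}
\end{table}

\begin{theorem}\label{thm:class}
Let $M$ and $M'$ be closed connected $4$-manifolds. Then $\Sigma M\simeq\Sigma M'$ if and only if the following hold.
\begin{enumerate}
\item $M$ and $M'$ have isomorphic homology groups and the same type.
\item There are linear isomorphisms $\phi\colon U\to U'$ and $\psi_r\colon W_r\to W'_r$ such that $\phi(U_r)=U'_r$ for $1\le r\le\infty$, the elements $w,\zeta,\mu$ are preserved when they are defined, and $\p'_r(\psi_rx,\phi z)=\p_r(x,z)$ for all $x\in W_r$ and $z\in\Lambda_r$.
\end{enumerate}
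\end{theorem}

The proofs of these two theorems use only that $M$ is homotopy equivalent to a connected CW-complex with the homology of Table \ref{tab:M}. They therefore apply to all $4$-dimensional Poincar\'e complexes.

For orientable $M$ we have $b=n+m$, and we may number the bases so that $s_j=r_j$ for $j\le n$ and $s_j=\infty$ for $j>n$. The next theorem completes the classification in this case.

\begin{theorem}\label{thm:real}
Fix $m,d\geq0$, a finite abelian group $T$ with $2$-primary part $\bigoplus_{i=1}^n\z{r_i}$, and one of the types $\mathrm{I}$, $\mathrm{II}$, $\mathrm{III}(r_1)$. Let $\varepsilon$ be an $n\times(n+m)$ matrix over $\z{}$ with $\varepsilon_{ij}=0$ whenever $s_j\le r_i$, except that in type $\mathrm{III}$ the entries $\varepsilon_{i1}$ with $r_i=r_1$ are unrestricted. These data belong to a closed orientable $4$-manifold if and only if
\begin{enumerate}
\item in type $\mathrm{I}$, $d\geq1$;
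\item in type $\mathrm{II}$, $d$ is even;
\item in type $\mathrm{III}$, $d$ is even and the rows with $r_i=r_1$ are linearly dependent.
\end{enumerate}
The manifold can then be chosen smooth.
\end{theorem}

Every type occurs among non-orientable manifolds (Remark \ref{rem:nonor}), but we do not determine their exact range of invariants.

After a second suspension the matrix disappears.

\begin{corollary}\label{cor:double}
The space $\Sigma^2M$ is obtained, up to homotopy equivalence, from
\[\bigvee_mS^3\vee\bigvee_dS^4\vee\bigvee_lS^5\vee P^4(T)\vee P^5(T')\]
by the following change, with the non-orientable case in brackets.
\begin{itemize}
\item Type $\mathrm{I}$: replace one $S^4$ by $C^6_\eta$ $[C^{6,1}]$.
\item Type $\mathrm{II}$: add a summand $S^6$ $[P^6(2)]$.
\item Type $\mathrm{III}(s)$: replace one $P^5(2^s)$ by $C^6_s$ $[C^{6,1}_s]$.
\item Type $\mathrm{IV}(t)$: replace one $P^4(2^t)$ by $\Sigma R_t$.
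\end{itemize}
\end{corollary}

The three orientable decompositions are cases 2(a), 1(a) and 2(b) of \cite[Theorem 1.1]{Li}. The other two cases listed there, and the omitted case, are therefore empty. We can also say exactly when these decompositions desuspend.

\begin{corollary}\label{cor:desusp}
Let $M$ be orientable.
\begin{enumerate}
\item $S^5$ is a wedge summand of $\Sigma M$ if and only if $M$ is spin.
\item $\Sigma M$ is homotopy equivalent to the wedge of Corollary \ref{cor:double}, with all dimensions lowered by one, if and only if every $\p_r$ is zero. In types $\mathrm{I}$ and $\mathrm{II}$ this is equivalent to the vanishing of the Postnikov squares.
\item There is a smooth $M$ of type $\mathrm{III}(1)$ whose Postnikov squares vanish, but for which
\[\Sigma M\simeq P^3(2)\vee P^4(2)\vee D_1\not\simeq P^3(2)\vee P^3(2)\vee P^4(2)\vee C^5_1.\]
\end{enumerate}
\end{corollary}

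By (3), the hypothesis of \cite[Theorem 1.2]{Li} has to be strengthened in type III, and (2) gives the correct condition.

If $M$ is orientable and all $r_i$ are equal, then $X$ splits into small complexes (Proposition \ref{prop:homog}). In general no such splitting exists. By a \emph{system} we mean a finite-dimensional $\z{}$-vector space $E$ with subspaces $E_1,\dots,E_k$.

\begin{corollary}\label{cor:wild}
For every system $\mathcal E$ there is a closed smooth spin $4$-manifold $M_{\mathcal E}$, whose torsion in homology is killed by $2^k$, such that for fixed $k$
\[\Sigma M_{\mathcal E}\simeq\Sigma M_{\mathcal E'}\iff\mathcal E\cong\mathcal E'.\]
If $\mathcal E$ is indecomposable, then every wedge decomposition of $\Sigma M_{\mathcal E}$ has a summand whose fourth Betti number is $\dim E$. These Betti numbers are unbounded for $k=4$. For $k=5$ the classification contains that of pairs of matrices up to simultaneous conjugation, and so is wild.
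\end{corollary}

Our treatment builds on earlier work in several places. The use of homology decompositions and changes of basis follows \cite{ST,Li}. The description of the $4$-skeleton is in the spirit of Whitehead's classification of simply connected $4$-dimensional complexes by Pontryagin squares \cite{Wh50}. The homotopy groups of $\Sigma K(A,1)$ were studied by Brown and Loday \cite{BL} and by Mikhailov and Wu \cite{MW}.

Section \ref{sec:lemmas} contains lemmas on lens spaces and on the pairings $\p_r$. Section \ref{sec:methods} collects the tools for handling $\pi_4$. In Section \ref{sec:decomp} we construct the $4$-skeleton of $\Sigma M$. In Section \ref{sec:proofs} we determine the attaching map of the top cell and prove the results above.

\section{Some technical lemmas}\label{sec:lemmas}

All spaces are based and have the homotopy type of CW-complexes. We write $Y^{(n)}$ for the $n$-skeleton, $h$ for the Hurewicz homomorphism and $\sigma$ for the suspension isomorphism. We often identify $H_i(M)$ with $H_{i+1}(\Sigma M)$, and likewise in cohomology.

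\subsection{Suspended lens spaces}
For a prime power $k$, let $K_k=K(\Z/k,1)$ be the infinite lens space, with one cell in each dimension and fundamental class $u\in H^1(K_k;\Z/k)$. Put $K_0=S^1$. If $k=2^r$, the mod $2$ cohomology of $K_k$ in degrees $1$ to $4$ is generated by
\[\bar u,\quad\beta_ru,\quad\bar u\,\beta_ru,\quad(\beta_ru)^2,\]
and $\bar u^2=0$ for $r\geq2$. There is a homotopy fibration (see \cite{MW})
\begin{equation}\label{eq:hopf}
\Sigma K_k\wedge K_k\xrightarrow{\ H\ }\Sigma K_k\xrightarrow{\ \sigma u\ }K(\Z/k,2),
\end{equation}
where $H$ is the Hopf construction on the multiplication of $K_k$. In mod $2$ cohomology, $H^*\sigma c$ is the suspension of the reduced coproduct of $c$.

We use two standard facts about Moore spaces \cite{Baues,Wu}. The group $\pi_3(P^3(k))$ is cyclic on $i_2\eta$, of order $k$ for odd $k$ and $2k$ for even $k$. Also $\pi_4(P^3(2))\cong\Z/4$. Since $2(i_2\eta^2)=0$, the latter gives
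\begin{equation}\label{eq:divisible}
i_2\eta^2\in2\,\pi_4(P^3(2)).
\end{equation}

\begin{lemma}\label{lem:lambda}
Let $\lambda\in\pi_3(P^3(k))$ be the attaching map of the $4$-cell of $\Sigma K_k$.
\begin{enumerate}
\item $\lambda=0$ for odd $k$, and $\lambda=2^r(i_2\eta)$ for $k=2^r$. In particular $2\lambda$, $\Sigma\lambda$ and $\lambda\eta$ are zero.
\item For any $f\colon P^3(k)\to Y$ and $a\in\pi_2(Y)$, the Whitehead product $[f\lambda,a]$ is zero.
\end{enumerate}
\begin{proof}
By \eqref{eq:hopf}, the group $\pi_3(P^3(k))/\la\lambda\ra=\pi_3(\Sigma K_k)$ is isomorphic to $\pi_3(\Sigma K_k\wedge K_k)=\Z/k$. This proves (1). For (2), write $\lambda=\Sigma\lambda'$ with $\lambda'\colon S^2\to P^2(k)$. By naturality of the generalized Whitehead product,
\[[f\lambda,a]=[f,a]\circ\Sigma(\lambda'\wedge1_{S^1}).\]
The map $\Sigma(\lambda'\wedge1_{S^1})$ is $\pm\Sigma\lambda=0$.
\end{proof}
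\end{lemma}

\subsection{The Postnikov pairings}
Let $y$ be a class with coefficients in $\z{r}$. Then $y$ lifts to $\z{r+1}$ if and only if $\beta_ry=0$. If $\bar y=0$, then $y$ comes from a class $y'$ with coefficients in $\z{r-1}$, and $\beta_ry=\beta_{r-1}y'$; here $\beta_0=0$.

\begin{lemma}\label{lem:welldef}
An orientable manifold is not of type $\mathrm{IV}$. The coset $\zeta$ and the functional $\mu$ are well defined and non-zero. The pairing $\p_r$ is well defined and bilinear.
\begin{proof}
Let $\beta v\in H_1(M)$ be the integral Bockstein of $v$. A computation with cochains gives
\begin{equation}\label{eq:betav}
x(\beta v)=2^{r-1}\la\beta_rx,v\ra\in\z{r},\qquad x\in H^1(M;\z{r}).
\end{equation}
Hence $v$ has an integral lift if and only if all the numbers $\la\beta_rx,v\ra=\la(\beta_rx)^2,[M]\ra$ vanish. They do so if $M$ is orientable, because $(\beta_rx)^2$ is the reduction of a torsion class in $H^4(M;\Z)=\Z$.

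In type IV$(t)$, the homomorphism $x\mapsto\la\beta_tx,v\ra$ vanishes if $x$ lifts to $\z{t+1}$. It also vanishes if $\bar x=0$, since $t$ is minimal. So it descends to $W_t$. In type III$(s)$, two solutions of $\beta_sz=v$ differ by a class that lifts to $\z{s+1}$, so $\zeta$ is well defined. If $\zeta$ were zero, some solution would have $\bar z=0$, and $v$ would lie in $\im\beta_{s-1}$.

Each $z\in\Lambda_r$ is the reduction of a class $\tilde z\in H_3(M;\z{r})$, with $\beta_r\tilde z=0$ if $z\in U_{r+1}$ and $\beta_r\tilde z=v$ otherwise. So for $c\in H^2(M;\z{r})$,
\begin{equation}\label{eq:eval}
\la\beta_rc,z\ra=\la\bar c,\beta_r\tilde z\ra=
\begin{cases}0&\text{if }z\in U_{r+1},\\ \la\bar c^2,[M]\ra&\text{otherwise.}\end{cases}
\end{equation}
The second case arises only if $r\geq2$ or $M$ is orientable.

The failure of $x\mapsto\bar x\,\beta_rx$ to be additive is $\beta_rc$ with $c=xx'$. Here $\bar c^2=\bar x^2\bar x'^2=\sq^1(\bar x\bar x'^2)$. This is zero if $r\geq2$, because then $\bar x^2=0$. It is also zero if $M$ is orientable. By \eqref{eq:eval}, the map $x\mapsto\la\bar x\,\beta_rx,z\ra$ is additive. It vanishes if $\bar x=0$ or $\beta_rx=0$, so it descends to $W_r$.
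\end{proof}
\end{lemma}

Cup products of $M$ are not in general preserved by maps between suspensions, so the following lemma is essential.

\begin{lemma}\label{lem:natural}
Let $f\colon\Sigma M\to\Sigma M'$ be any map, let $x'\in H^1(M';\z{r})$, and put $x=f^*x'$. For every $z\in\Lambda_r(M)$,
\[\la\bar x\,\beta_rx,z\ra=\la\bar x'\,\beta_rx',f_*z\ra.\]
\begin{proof}
Regard $x$ and $x'$ as maps to $K=K_{2^r}$, and form $\delta=(\Sigma x')f-\Sigma x$ in the group $[\Sigma M,\Sigma K]$. Then $\delta^*\sigma u=0$, so $\delta=H\varphi$ for some $\varphi\colon\Sigma M\to\Sigma K\wedge K$, by \eqref{eq:hopf}. Define $c\in H^2(M;\z{r})$ by $\sigma c=\varphi^*\sigma(u\otimes u)$. The reduced coproduct of $\bar u\,\beta_ru$ is
\[\bar u\otimes\beta_ru+\beta_ru\otimes\bar u=\beta_r(u\otimes u).\]
Therefore $f^*(\bar x'\beta_rx')-\bar x\,\beta_rx=\beta_rc$. Moreover
\[\sigma(\bar c^2)=\sq^2\sigma\bar c=\varphi^*\sigma(\bar u^2\otimes\bar u^2)=\sq^1\varphi^*\sigma(\bar u\otimes\bar u^2),\]
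which is zero if $r\geq2$ or $M$ is orientable. Now apply \eqref{eq:eval}.
\end{proof}
\end{lemma}

\section{Methods for analysing the top cell}\label{sec:methods}

We recall three standard tools.

First, let $Y$ be simply connected and let $E$ be $2$-connected. The inclusion $Y\vee E\to Y\times E$ is $4$-connected, and
\begin{equation}\label{eq:wedge}
\pi_4(Y\vee E)\cong\pi_4(Y)\oplus\pi_4(E)\oplus\big(\pi_2(Y)\otimes\pi_3(E)\big),
\end{equation}
where the last summand is embedded by the Whitehead product.

Second, let $Y=Y_0\cup e^4$ be simply connected. The coaction $Y\to Y\vee S^4$ defines an action $f\mapsto f^\delta$ of $\pi_4(E)$ on $[Y,E]$, for any space $E$. Two maps lie in the same orbit if and only if they are homotopic on $Y_0$. Since $\pi_4(Y\vee S^4)=\pi_4(Y)\oplus\pi_4(S^4)$, a class $\kappa\in\pi_4(Y)$ of degree $2$ on the cell $e^4$ satisfies
\begin{equation}\label{eq:coaction}
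f^\delta\kappa=f\kappa+2\delta.
\end{equation}

Third, let $Y$ be a simply connected $4$-dimensional complex, and let $\alpha\in\pi_4(Y)$ have zero Hurewicz image mod $2$. Define $\nu(\alpha)\in H_3(Y;\z{})$ by
\[\la c,\nu(\alpha)\ra=\la\sq^2c,[e^5]\ra\quad\text{in }Y\cup_\alpha e^5.\]
Then $\nu$ is natural in $Y$. It is additive, as one sees by mapping $Y\cup_{\alpha+\alpha'}e^5$ to $Y\cup_\alpha e^5\cup_{\alpha'}e^5$. For $\omega\in\pi_3(Y)$, the class $\nu(\omega\eta)$ is the mod $2$ Hurewicz image of $\omega$.

\begin{lemma}\label{lem:kernel}
Let $Y'$ be obtained from a simply connected complex $Y$ by attaching $4$-cells along maps $\varphi_j$. The kernel of $\pi_4(Y)\to\pi_4(Y')$ is generated by the classes $\varphi_j\eta$ and $[a,\varphi_j]$, with $a\in\pi_2(Y)$.
\begin{proof}
Let $\varphi\colon S=\bigvee S^3\to Y$ be the attaching map. Then $Y'$ is the homotopy pushout of $Y\vee S\hookrightarrow Y\vee CS$ and $(1,\varphi)\colon Y\vee S\to Y$. Both maps are $3$-connected. By homotopy excision \cite[Theorem 4.23]{Hatcher},
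\[\pi_5(Y\vee CS,Y\vee S)\to\pi_5(Y',Y)\]
is onto. By \eqref{eq:wedge} its source is $\pi_4(S)\oplus(\pi_2(Y)\otimes\pi_3(S))$. The result follows by taking boundaries.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:B}
Let $B=\bigvee_i\Sigma K_{k_i}$ be a finite wedge, with each $k_i$ zero or a prime power, and let $P=B^{(3)}$. Then the sequence
\[0\to\pi_4(P)\to\pi_4(B)\xrightarrow{\ h\ }H_4(B)\]
is exact.
\begin{proof}
We have $\pi_4(B,P)\cong H_4(B,P)\cong H_4(B)$, which gives exactness at $\pi_4(B)$. By Lemmas \ref{lem:lambda} and \ref{lem:kernel}, the map $\pi_4(P)\to\pi_4(B^{(4)})$ is injective. The kernel of $\pi_4(B^{(4)})\to\pi_4(B)$ is generated by the attaching maps of the $5$-cells. Their Hurewicz images are $k_i$ times the $4$-cells, with $k_i\neq0$, and so are linearly independent. Since $H_4(P)=0$, this kernel meets $\pi_4(P)$ trivially.
\end{proof}
\end{lemma}

We can now specify $R_t$. For $t\geq2$ we have $2^{t-1}\lambda=0$, so the element of order two in $H_4(\Sigma K_{2^t})\cong\z{t}$ is the Hurewicz image of a class $\gamma$. Fix such a $\gamma$ once and for all. By Lemma \ref{lem:B}, $-2\gamma$ is the image of a unique $\theta_t\in\pi_4(P^3(2^t))$. This is the class used to define $R_t$.

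\begin{lemma}\label{lem:R}
Let $t\geq1$, and write $R_t=P^3(2^t)\cup e^4\cup_\kappa e^5$. The $4$-cell is attached by $2^{t-1}\lambda$. The inclusion of $P^3(2^t)$ extends to a map $\rho\colon R_t\to\Sigma K_{2^t}$ taking $[e^4]$ to the element of order two in $H_4$. The class $\nu(\kappa)$ is represented by the $3$-cell.
\begin{proof}
For $t=1$ let $\rho$ be the inclusion. For $t\geq2$, map $S^4$ by $\gamma$; this extends over the $5$-cell because $\theta_t+2\gamma=0$ in $\pi_4(\Sigma K_{2^t})$. Make $\rho$ cellular. Its degree on the $4$-cell is an odd multiple of $2^{t-1}$. The $5$-cells have boundaries $2e^4$ and $2^te^4$, so its degree on the $5$-cell is odd. The last assertion now follows from $\sq^2\beta_tu=(\beta_tu)^2\neq0$.
\end{proof}
\end{lemma}

\section{Homology decomposition of $\Sigma M$}\label{sec:decomp}

Fix adapted bases and put $Z=\Sigma M$. Lift each $x_i$ to a class in $H^1(M;\z{r_i})$, again denoted by $x_i$. We may arrange that
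\begin{equation}\label{eq:lifts}
\la\beta_{r_i}x_i,v\ra\neq0\iff M\text{ has type IV and }i=1.
\end{equation}
This is automatic except in type IV$(t)$ for indices with $r_i>t$. For these we add to $x_i$, if necessary, the image of $x_1$ under $\z{t}\subset\z{r_i}$.

The classes $\bar x_1,\dots,\bar x_n$ are linearly independent modulo $V_\infty$, that is, on $T$. Hence $(x_1,\dots,x_n)$ maps the $2$-primary part of $T$ onto $\bigoplus\z{r_i}$, and bijectively by a count of orders. Adding further classes $x_i$ with $i>n$, we obtain an isomorphism
\[(x_i)\colon H_1(M)\xrightarrow{\ \cong\ }\bigoplus_i\Z/k_i,\]
where $k_i=2^{r_i}$ for $i\le n$ and the other $k_i$ are zero or odd prime powers. Using the group structure of $[\Sigma M,-]$, define
\[g=\sum_i\Sigma x_i\colon Z\to B=\bigvee_i\Sigma K_{k_i}.\]
The $3$-skeleton of $B$ is $P=\bigvee_{i=1}^nP_i\vee\bigvee_mS^2\vee P^3(T_\odd)$.

\begin{lemma}\label{lem:cells}
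Up to homotopy equivalence, $Z$ has a cell structure with a single $5$-cell $e^5$ and the following properties.
\begin{enumerate}
\item $Z^{(3)}=P\vee S$, where $S$ is a wedge of $3$-spheres. The map $g$ is the inclusion on $P$ and is constant on $S$.
\item The spheres of $S$ are $\iota_j$ (for $s_j<\infty$), $\iota'_a$ (one for each summand $\Z/k'_a$ of $T'_\odd$) and $\iota''_1,\dots,\iota''_d$. The $4$-cells are $e_j$ (one for each $z_j$) and $e'_a$. Their boundaries are
\[\partial e_j=2^{s_j}\iota_j\quad(0\text{ if }s_j=\infty),\qquad\partial e'_a=k'_a\iota'_a.\]
We have $\partial e^5=0$ if $M$ is orientable, and $\partial e^5=2e_0$ otherwise.
\item The cell $e_j$ represents $z_j$.
\item The class $v$ is represented by $\iota''_1$ in type $\mathrm{I}$, by $\iota_1$ in type $\mathrm{III}$, and by the $3$-cell of $P_1$ in type $\mathrm{IV}$.
\end{enumerate}
\begin{proof}
The map $g$ is an isomorphism on $H_2$, and $H_3(B)=0$, so $g$ is $3$-connected. Hence the inclusion $P\to B$ lifts to a map $P\to Z$. Every class in $H_3(Z)$ is spherical, since $Z$ is simply connected. As $\pi_3(P)\to\pi_3(B)$ is onto and $H_3(P)=0$, every such class is represented by some $\omega\in\pi_3(Z)$ with $g\omega=0$.

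In type IV$(t)$, equations \eqref{eq:betav} and \eqref{eq:lifts} give $\beta v=2^{t-1}a_1$. This is also the integral Bockstein of the mod $2$ class of the $3$-cell of $P_1$. So the two classes differ by the reduction of some $\omega$ as above. Changing $P\to Z$ on that cell by $\omega$, we get a lift of the inclusion which satisfies (4).

We have $H_i(Z,P)=0$ for $i\le2$ and $H_i(Z,P)\cong H_i(Z)$ for $i\geq3$. Attach generator and relator cells to $P$ as in the proof of \cite[Proposition 4C.1]{Hatcher}. The $3$-cells are attached trivially, because $\pi_2(P)\to\pi_2(Z)$ is injective, and we may choose the resulting spheres to be killed by $g$. This gives (1) and (2).

Any change of basis in $H_3(S)$, or in the group of cellular $4$-chains, is realized by a self-equivalence of a wedge of spheres, and it preserves (1). The cells $e_j$ give a basis of $U$ compatible with the filtration, in which $e_0$, if present, gives $w$. By Gaussian elimination, any two such bases are related by substitutions $z_j\mapsto z_j+z_k$ with $j\notin\{0,k\}$ and $s_k\geq s_j$. Such a substitution is realized by
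\[e_j\mapsto e_j+e_k,\qquad\iota_j\mapsto\iota_j+2^{s_k-s_j}\iota_k,\]
where $\iota_j$ is left unchanged if $s_k=\infty$. This preserves (2), so we can arrange (3).

In type III$(s)$, there is $\tilde z\in H_4(Z;\z{s})$ which reduces to $z_1$ and has $\beta_s\tilde z=v$. Then $\tilde z-e_1$ is zero mod $2$, so $v-\iota_1\in\im\beta_{s-1}$. Thus $v=\iota_1+\sum_{s_k<s}c_k\iota_k$ mod $2$, for some integers $c_k$. Replace $\iota_1$ by this sum and $e_1$ by $e_1+\sum c_k2^{s-s_k}e_k$. This preserves (2) and (3).

In type I, $v$ is the reduction of a sum of distinct spheres of $S$ which includes some $\iota''_k$. Replace $\iota''_k$ by this sum and renumber.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:4cells}
Each $4$-cell $e$ of $Z$ is attached by
\[\partial e+\sum_{i=1}^nc_i(e)\lambda_i\in\pi_3(S)\oplus\pi_3(P),\qquad c_i(e)\in\z{},\]
and $c_i(e_j)=\la\bar x_i\,\beta_{r_i}x_i,z_j\ra$.

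Suppose that $M$ is non-orientable. In types $\mathrm{I}$--$\mathrm{III}$, $g_*[e_0]=0$ and $e_0$ is attached trivially. In type $\mathrm{IV}(t)$, $g_*[e_0]$ is the element of order two in the summand $H_4(\Sigma K_{k_1})$, and $e_0$ is attached by $2^{t-1}\lambda_1$.
\begin{proof}
The component of the attaching map in $\pi_3(S)$ is $\partial e$. Make $g$ cellular without changing it on $Z^{(3)}$, where it is the retraction $P\vee S\to P$. Let $c_i(e)$ be the degree with which $e$ maps to the $4$-cell of $\Sigma K_{k_i}$. Naturality of the boundary homomorphism for
\[g\colon(Z^{(4)},Z^{(3)})\to(B^{(4)},P),\]
together with Lemma \ref{lem:lambda}, shows that the component in $\pi_3(P)$ is $\sum_{i\le n}c_i(e)\lambda_i$. For $i\le n$, the $4$-cell of $\Sigma K_{k_i}$ is dual to $\sigma(\bar u\,\beta_{r_i}u)$. This gives the formula for $c_i(e_j)$.

The class $[e_0]$ is the integral Bockstein of $[M]$. The class $x_{i*}[M]\in H_4(K_{k_i};\z{})$ is zero for $i>n$. For $i\le n$ it is detected by $\la(\beta_{r_i}x_i)^2,[M]\ra=\la\beta_{r_i}x_i,v\ra$. The remaining assertions follow from \eqref{eq:lifts}.
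\end{proof}
\end{lemma}

\section{Proofs of the main results}\label{sec:proofs}

We keep the notation of Section \ref{sec:decomp}. Write $Y=Z^{(4)}$ and $Z=Y\cup_\alpha e^5$, so that $\nu(\alpha)=v$. The quotient $Q=Z/P$ is $2$-connected, with $\pi_3(Q)\cong H_3(Z)$. Let $q\colon Z\to Q$ be the quotient map. Since $Z$ is a suspension, we can form the sum
\[G=g+q\colon Z\to B\vee Q.\]
By \eqref{eq:wedge} there is a projection
\[\pr\colon\pi_4(B\vee Q)\to\pi_4(B)\oplus\big(H_2(Z)\otimes H_3(Z)\big)\]
with kernel $\pi_4(Q)$. Define $\Phi(\xi)=\pr(G\xi)$ for $\xi\in\pi_4(Y)$. As $G$ is defined on all of $Z$, we have $\Phi(\alpha)=0$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item $\Phi$ maps the image of $\pi_4(P\vee S)$ onto the subgroup $\pi_4(P)\oplus(H_2(Z)\otimes H_3(Z))$.
\item Let $\xi\in\pi_4(Y)$ satisfy $h(\xi)=0$ and $\Phi(\xi)=0$. Then $\xi=\omega\eta$ for some $\omega\in\pi_3(S)$, and we may take any $\omega$ whose mod $2$ homology class is $\nu(\xi)$.
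\end{enumerate}
\begin{proof}
The composite of $G$ with the $4$-connected map $B\vee Q\to B\times Q$ is $(g,q)$. So on the $3$-dimensional complex $P\vee S$, the map $G$ is homotopic to the wedge of the inclusion $P\to B$ and $q|_S$. Write
\[\pi_4(P\vee S)=\pi_4(P)\oplus\pi_4(S)\oplus\big(H_2(Z)\otimes H_3(S)\big).\]
On the first summand $\Phi$ is the injection of Lemma \ref{lem:B}. On the second it is zero. On the third it is induced by the surjection $H_3(S)\to H_3(Z)$. This proves (1).

For (2), the class $\xi$ comes from $\pi_4(P\vee S)$, because $\pi_4(Y,P\vee S)\cong H_4(Y,P\vee S)$. The kernel of $H_3(S)\to H_3(Z)$ is generated by the boundaries $\partial e$ of the $4$-cells. So the description of $\Phi$ shows that $\xi$ is a sum of a class $\omega\eta$ and of Whitehead products $[a,\partial e]$ with $a\in\pi_2(P)$.

By Lemma \ref{lem:4cells}, each $\partial e$ is equal in $\pi_3(Y)$ to a sum of classes $\lambda_i$. By Lemma \ref{lem:lambda} we have $[a,\partial e]=0$ and $(\partial e)\eta=0$ in $\pi_4(Y)$. Hence $\xi=\omega\eta$, and $\omega\eta$ depends only on the image of $\omega$ in $H_3(Z)\otimes\z{}\subseteq H_3(Z;\z{})$. That image is $\nu(\xi)$.
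\end{proof}
\end{lemma}

Put $\omega_v=\iota''_1$ in type I, $\omega_v=\iota_1$ in type III, and $\omega_v=0$ in types II and IV. If $M$ is non-orientable, put $R=P^5(2)$ in types I--III and $R=R_t$ in type IV$(t)$. Write $R=R^{(4)}\cup_\kappa e^5$. The skeleton $R^{(3)}$ is a point or $P_1$, which we regard as a subcomplex of $P$.

\begin{proposition}\label{prop:top}
If $M$ is orientable, then $\alpha=\omega_v\eta$. If $M$ is non-orientable, then $Z$ is homotopy equivalent to the complex obtained from
\[(P\vee S)\cup_{R^{(3)}}R^{(4)}\]
by attaching the $4$-cells other than $e_0$ as in Lemma \ref{lem:4cells}, and a $5$-cell along $\kappa+\omega_v\eta$.
\begin{proof}
In the orientable case $h(\alpha)=0$, so Lemma \ref{lem:Phi}(2) applies to $\alpha$.

Suppose that $M$ is non-orientable. Let $\rho\colon R\to B$ be constant in types I--III, and the map of Lemma \ref{lem:R} in type IV. By Lemma \ref{lem:4cells}, the inclusion of $R^{(3)}$ extends to a map
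\[f\colon R^{(4)}\to(P\vee S)\cup e_0\]
of degree one on the $4$-cell, and $gf$ and $\rho$ agree on $H_4(R^{(4)})$.

As maps into $B\vee Q$, the maps $Gf$ and $\rho$ are homotopic on $R^{(3)}$. Hence $Gf=(\rho|_{R^{(4)}})^\delta$ for some $\delta\in\pi_4(B\vee Q)$. Since $\rho\kappa=0$, equation \eqref{eq:coaction} gives
\[\Phi(f\kappa)=2\pr(\delta).\]
The component of $\delta$ in $\pi_4(B)$ has zero Hurewicz image, because $gf$ and $\rho$ agree on $H_4$. By Lemma \ref{lem:B} it lies in $\pi_4(P)$. By Lemma \ref{lem:Phi}(1), there is $\xi\in\pi_4(P\vee S)$ with $\Phi(\xi)=\pr(\delta)$. Replace $f$ by $f^{-\xi}$. Then $f$ still extends the inclusion and has degree one on the $4$-cell, and now $\Phi(f\kappa)=0$.

Both $\alpha$ and $f\kappa$ have Hurewicz image $2e_0$, so Lemma \ref{lem:Phi}(2) applies to their difference. In types I--III we have $\nu(f\kappa)=0$. In type IV we have $\nu(f\kappa)=v$, by Lemmas \ref{lem:R} and \ref{lem:cells}(4). In every type, therefore,
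\[\alpha=f\kappa+\omega_v\eta.\]
Finally, the identity of $P\vee S$ and $f$ define a map
\[(P\vee S)\cup_{R^{(3)}}R^{(4)}\to(P\vee S)\cup e_0.\]
It is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. It extends over the remaining cells to the required equivalence.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Start from the complex of Proposition \ref{prop:top}. We simplify it by a self-equivalence of $P\vee S$ which fixes $P$.

Since $k'_a$ is odd and $2\lambda_i=0$, the attaching map of $e'_a$ equals $k'_a(\iota'_a+\sum_ic_i(e'_a)\lambda_i)$. Take the class in brackets as the new sphere $\iota'_a$.

If $z_j\notin\Lambda_{r_i}$, then $s_j\le r_i$. For $s_j<\infty$ we may therefore replace $\iota_j$ by
\[\hat\iota_j=\iota_j+\sum_{i:\,z_j\notin\Lambda_{r_i}}c_i(e_j)\,2^{r_i-s_j}(a_i\eta).\]
By Lemma \ref{lem:4cells}, the cell $e_j$ with $j\geq1$ is then attached by $2^{s_j}\hat\iota_j+\sum_i\varepsilon_{ij}\lambda_i$, as in \eqref{eq:N}.

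These changes affect the expression for the top cell only in type III$(s)$. There
\[\iota_1\eta=\hat\iota_1\eta+\sum_{i:\,z_1\notin\Lambda_{r_i}}c_i(e_1)\,2^{r_i-s}(a_i\eta^2).\]
The terms with $r_i>s$ vanish. A term with $r_i=s$ can occur only if $M$ is non-orientable and $s=1$. In that case the sum equals $2\xi$ for some $\xi\in\pi_4(P)$, by \eqref{eq:divisible}. Also $\kappa$ is twice the inclusion $\iota$ of the wedge summand $R^{(4)}=S^4$. Replacing $\iota$ by $\iota+\xi$ removes the sum.

Now no further cells are attached to the $2$-spheres, to the odd Moore spaces, or to the spheres $\iota''_k$ other than $\iota''_1$ in type I. These split off as wedge summands, and what remains is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A homotopy equivalence $f\colon\Sigma M\to\Sigma M'$ commutes with changes of coefficients, Bocksteins and $\sq^2$. So it preserves the homology, the class $v$, the type, the filtrations and $w,\zeta,\mu$. Let $\phi$ be induced by $f_*$ and $\psi_r$ by $(f^*)^{-1}$. These maps preserve the pairings by Lemma \ref{lem:natural}.

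Conversely, isomorphisms as in (2) carry adapted bases for $M$ to adapted bases for $M'$ with the same matrix. Theorem \ref{thm:model} then gives the same model for $\Sigma M$ and $\Sigma M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For an oriented manifold, Poincar\'e duality identifies $V_r$ with $U_r$, commutes with Bocksteins and takes $w_2$ to $v$. If $z$ is dual to $y\in H^1(M;\z{})$, then
\[\la\bar x\,\beta_rx,z\ra=\la\bar x\,(\beta_rx)\,y,[M]\ra.\]

We first prove necessity. In type I clearly $d\geq1$. In types II and III the intersection form is even and unimodular, so $d$ is even. In type III$(s)$, choose $x\in H^1(M;\z{s})$ with $\beta_sx=w_2$. Then $\bar x$ is dual to an element of $\zeta$, so it is non-zero in $W_s$. For every $y$ we have
\[\bar x\,(\beta_sx)\,y=w_2\,\bar xy=\bar x^2y^2=\sq^1(\bar xy^2)=0.\]
Thus $\p_s(\bar x,-)=0$, which is a linear relation among the rows with $r_i=s$.

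For sufficiency it is enough to treat types II and III with $d=0$. Indeed, connected sum with $S^2\times S^2$ preserves the type and the matrix, and connected sum with $\mathbb CP^2$ changes type II to type I and preserves the matrix. In type III$(s)$ we may assume, after a change of basis of $W_s$, that the first row of $\varepsilon$ is zero. Put $J=\{1,\dots,n\}$ in type II and $J=\{2,\dots,n\}$ in type III. Then $\varepsilon_{ii}=0$ for $i\in J$.

Write $A=\Z^m\oplus T$ as a sum of cyclic groups with generators $y_j$. Number them so that $y_j$ has order $2^{r_j}$ for $j\le n$, infinite order for $n<j\le n+m$, and odd order otherwise. Let $x_j$ be the corresponding coordinate classes on $K(A,1)$. Let $L_i$ be the $3$-dimensional lens space $K_{2^{r_i}}^{(3)}$, and form the spin manifold
\[M_0=\Big(\mathop{\#}_{i\in J}L_i\times S^1\Big)\ \#\ \Big(\mathop{\#}_{j\notin J}S^1\times S^3\Big).\]
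Define $\varphi\colon M_0\to K(A,1)$ on $H_1$ as follows. The generator of $L_i$ goes to $y_i$, and the circle in $L_i\times S^1$ goes to $\sum_j\varepsilon_{ij}y_j$. The circle in the $j$-th copy of $S^1\times S^3$ goes to $y_j$.

On $L_k\times S^1$, the class $\bar x_j$ pulls back to $\delta_{jk}\bar u+\varepsilon_{kj}\tau$, where $\tau$ generates $H^1(S^1;\z{})$. The class $\beta_{r_i}x_i$ pulls back to $\delta_{ik}\beta_{r_i}u$ there, and to zero on each $S^1\times S^3$. Hence
\begin{equation}\label{eq:numbers}
\la\bar x_i\,(\beta_{r_i}x_i)\,\bar x_j,\varphi_*[M_0]\ra=\varepsilon_{ij},\qquad i\le n,\quad j\le n+m.
\end{equation}

Let $\xi$ be an oriented plane bundle on $K(A,1)$ which is trivial in type II, and whose Euler class is the integral Bockstein of $x_1$ in type III$(s)$. In the latter case $w_2(\xi)=\beta_sx_1$. Since $1\notin J$ in that case, we have $\varphi^*w_2(\xi)=0$. So $TM_0\oplus\varphi^*\xi$ has a spin structure.

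The map $H_1(M_0)\to A$ is onto and is injective on torsion. Its kernel is therefore free, of rank $b_1(M_0)-m$. Perform surgery on disjoint circles representing a basis of this kernel. The map $\varphi$ extends over the trace, and we choose the framings so that the spin structure extends as well. The result is a closed smooth oriented manifold $M$ with
\[H_1(M)\cong A,\qquad\varphi_*[M]=\varphi_*[M_0],\qquad w_2(M)=\varphi^*w_2(\xi).\]
Each surgery raises the Euler characteristic by $2$ and lowers $b_1$ by $1$, so $b_2(M)=b_2(M_0)=0$.

Let $z_j$ be dual to $\bar x_j$. If $\xi$ is trivial, then $M$ has type II. Otherwise $w_2(M)$ is the reduction of a generator of a summand $\z{s}$ of $H^2(M;\Z)$, so $M$ has type III$(s)$ and $z_1\in\zeta$. The bases are adapted, and the matrix of $M$ is $\varepsilon$ by \eqref{eq:numbers}.
\end{proof}

\begin{remark}\label{rem:nonor}
Connected sum with the non-orientable $S^3$-bundle over $S^1$ gives non-orientable manifolds of types I, II and III$(s)$. For type IV$(t)$, twist the integers by the non-trivial character of $\z{t}$. The twisted group $H_4(\z{t};\widetilde\Z)\cong\z{}$ maps isomorphically to $H_4(\z{t};\z{})$. Since $\Omega^{SO}_i=0$ for $i=1,2,3$, its generator is represented by a smooth manifold with this orientation character. After surgery on circles we have $\pi_1\cong\z{t}$ and $(\beta_tx)^2\neq0$ for a generator $x$, so the type is IV$(t)$.
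\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:double}]
Suspend the model of Theorem \ref{thm:model} and use $\Sigma\lambda_i=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:desusp}]
(1) If $M$ is spin, then $S^5$ splits off by Theorem \ref{thm:model}. Conversely, if $S^5$ splits off, then $\sq^2$ vanishes on $H^3(\Sigma M;\z{})$, so $v=0$.

(2) The wedge in question is the model of Theorem \ref{thm:model} for the zero matrix. By Theorem \ref{thm:real} it is the suspension of a manifold with the same homology and type as $M$ and with zero pairings. The first assertion now follows from Theorem \ref{thm:class}.

The Postnikov square $H^1(M;\z{r})\to H^3(M;\z{r+1})$ is given on integral cochains by $x\mapsto x\smile\delta x$; see \cite{Wh51}. So it takes $x$ to the image of $\bar x\,\beta_rx$ under $\z{}\subset\z{r+1}$. A class in $H^3(M;\z{r+1})$ is zero if and only if it vanishes on $H_3(M;\z{r+1})$. Hence the Postnikov square vanishes if and only if $\p_r$ vanishes on $W_r\times U_{r+1}$. In types I and II we have $\Lambda_r=U_{r+1}$.

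(3) Apply Theorem \ref{thm:real} with $m=d=0$, $T=\z{}\oplus\z{}$, type III$(1)$, and $\varepsilon_{21}$ as the only non-zero entry. Here $U_2=0$, so the Postnikov squares vanish. In the model, $e_1^4$ is attached by $2\iota_1+\lambda_2=2\hat\iota$, where $\hat\iota=\iota_1+a_2\eta$. The top cell is attached by $\iota_1\eta=\hat\iota\eta+a_2\eta^2$. This gives the stated decomposition. Since $\p_1\neq0$, part (2) shows that the two wedges are not homotopy equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wild}]
Apply Theorem \ref{thm:real} in type II, with $d=0$, $m=\dim E$ and $T=\bigoplus_r(\z{r})^{\dim E_r}$. Identify $U_\infty$ with $E^*$ and $W_r$ with $E_r$. Prescribe $\p_r$ to be evaluation on $U_\infty$, and zero on the $z_j$ with $s_j<\infty$. The system is recovered as $U_\infty^*$ with the images of the spaces $W_r$. So the first assertion follows from Theorem \ref{thm:class}.

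By Lemma \ref{lem:natural}, every self-map of $\Sigma M_{\mathcal E}$ induces an endomorphism of $\mathcal E$. A wedge decomposition therefore induces a direct sum decomposition of $\mathcal E$, in which the dimensions of the summands are the fourth Betti numbers. This proves the second assertion.

Finally take $E=F\oplus F$, with the two coordinate subspaces, the diagonal, and the graphs of some endomorphisms of $F$. The morphisms between such systems are the linear maps that intertwine the endomorphisms. One nilpotent Jordan block gives an indecomposable system with $k=4$ and $\dim F$ arbitrary. Two endomorphisms give the statement for $k=5$.
\end{proof}

We end with the case in which the model splits completely. Let $L=K_{2^r}^{(3)}$ be the lens space, so that $\Sigma L=P^3(2^r)\cup_\lambda e^4$.

\begin{proposition}\label{prop:homog}
Let $M$ be orientable, and suppose that the $2$-primary part of $T$ is $(\z{r})^n$. Let $c$ be the rank of $\p_r$ on $W_r\times U_\infty$, and put
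\[N_0=\bigvee_c\Sigma L\vee\bigvee_{n-c}P^3(2^r)\vee\bigvee_nP^4(2^r)\vee\bigvee_{m-c}S^4.\]
In types $\mathrm{I}$ and $\mathrm{II}$ we have $N\simeq N_0$. In type $\mathrm{III}(r)$, the complex $X$ is obtained from $N_0$ by replacing one $P^4(2^r)$ by $C^5_r$ if $\p_r$ has rank $c$, and one $P^3(2^r)\vee P^4(2^r)$ by $D_r$ if $\p_r$ has rank $c+1$.
\begin{proof}
Here $U_{r+1}=U_\infty$. Choose adapted bases for which $\varepsilon$ has at most one non-zero entry in each row and each column. In type III with rank $c$, we can choose $z_1\in\zeta$ so that its column is zero. With rank $c+1$, its column has one non-zero entry, and the substitution in the proof of Corollary \ref{cor:desusp}(3) produces $D_r$. The result follows from Theorem \ref{thm:model}.
\end{proof}
\end{proposition}

\end{document}
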